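# Fluctuations of the longest queue in a large fork-join system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schol, Vlasiou and Zwart proved a fluid limit for the longest of $N$ nearly deterministic queues with common arrivals, and left the second-order process limit open. We extend their fluid limit to dependent initial states, with the exact order of the error and the exact time horizon. We then prove a functional central limit theorem, under a necessary and sufficient condition on the initial state. Finally, we expand the longest queue down to the scale of a single queue. The expansion contains a term of order $(\log N)^{1/3}$, and the steady-state normal approximation converges at the exact rate $(\log N)^{-1/6}$.

## 1. Model and previous results

Consider $N$ queues
$$Q_i(j)=(Q_i(j-1)+A_j-S_{ij})^+ .$$
The arrivals $(A_j)$ are i.i.d., and so are the services $(S_{ij})$. These two families and the initial vector are mutually independent. All laws may depend on $N$. Put
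$$\mu=\mathbb ES-\mathbb EA>0,\qquad v=\operatorname{Var}S,\qquad \sigma^2=\operatorname{Var}A/v,$$
$$r=v/\mu,\qquad L=\log N,\qquad \varepsilon=L^{-1/2},\qquad n=rL/\mu .$$
We assume throughout:

- **(A1)** For a fixed $\lambda>0$, both $\xi=A-\mathbb EA$ and $\xi=S-\mathbb ES$ satisfy $\lambda\,\mathbb E[|\xi|^3e^{\lambda|\xi|}]\le\mathbb E\xi^2$.
- **(A2)** $r/L\to\infty$ and $\sigma\to\sigma_\infty\in(0,\infty)$.

We study
$$M(t)=\frac{\max_{i\le N}Q_i(\lfloor nt\rfloor)}{rL}.$$
Write $x_k=Q_k(0)/(rL)$, and label the servers so that $x_1\ge\dots\ge x_N\ge0$.

In [1], $A$ and $S$ are Bernoulli with means $1-\alpha/N-\beta/N^2$ and $1-\alpha/N$. Then (A1) holds with $\lambda=1/2$, and $\sigma=1+O(1/N)$. With $\alpha_N=\alpha(1-\alpha/N)$, we have $r=\alpha_NN/\beta$ and $n=\alpha_NN^3L/\beta^2$.

**The theorem of [1].** It assumes the following about the initial state.

- **(I)** The initial lengths are $\lfloor c_NU_i\rfloor$, with $U_i\ge0$ i.i.d. of fixed law, and $x_1\to x_0$ in probability. Either $U$ is bounded, and we set $a=\infty$, or $U$ is continuous and $\log\mathbb P(U>wy)/\log\mathbb P(U>y)\to w^a$ as $y\to\infty$ for $0<w<1$, where $a\in[0,\infty]$.

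In our units, it states that $M(t)\to q(t)=\max\{f(t),g(t)-t\}$ in probability, uniformly on compact sets, where
$$f(t)=\max_{0\le s\le t}(\sqrt{2s}-s),\qquad g(t)=\sup_{0\le u<1}\{x_0(1-u^2)^{1/a}+u\sqrt{2t}\}.$$
For $a=0$, read $(1-u^2)^{1/a}$ as $\mathbf 1\{u=0\}$. No rate is given. The concluding section of [1] raises the second-order process limit as a much harder problem.

**Later work.**

- Meijer, Schol, van Jaarsveld, Vlasiou and Zwart [2] proved a steady-state central limit theorem for the Brownian fork-join queue. The insight that the arrival noise dominates at second order is theirs.
- Schol, Vlasiou and Zwart [3] proved the corresponding steady-state theorem for GI/GI/1 servers at fixed load.
- Ji and Peng [4] proved limit laws for maxima of finite-horizon suprema of dependent Gaussian processes. These include the Brownian system started empty and observed at a single time.

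All these results concern one-dimensional distributions, and in the queueing models above they stop at the Gaussian term. To my knowledge, Theorems 1, 2 and 4 below are new, apart from that one-dimensional Gaussian term. They also hold for the Brownian model of [2], where no coupling and no condition on $r$ are needed. They do not cover the fixed-load model of [3].

## 2. Results

Define
$$g_N(t)=\max_{k\le N}\{x_k+\varepsilon\sqrt{2t\log k}\},\qquad q_N(t)=\max\{f(t),\,g_N(t)-t\}.$$
We write "whp" for "with probability tending to one".

**Theorem 1 (rate and horizon).** Assume only that $x_1=O_P(1)$, and let $T_N\ge2$.

(a) If $\log T_N=o(L)$, then $\sup_{t\le T_N}|M(t)-q_N(t)|=O_P\big(\sqrt{(\log T_N)/L}\big)$.

(b) If $T_N\to\infty$ and $c<\sigma_\infty$, this supremum is whp at least $c\sqrt{\log(T_N\wedge N)/L}$.

Hence the fluid approximation holds uniformly on $[0,T_N]$ if and only if $T_N=N^{o(1)}$.

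For the second order, let $B$ and $W_k$ be the Brownian motions that Lemma 5 couples to the arrivals and to server $k$. Put $B^\circ(t)=B(t)-B((t-\frac12)^+)$ and
$$H_K(t)=\max\Big\{\max_{k\le K\wedge N}(x_k+\varepsilon W_k(t)),\ \max_{K<k\le N}(x_k+\varepsilon\sqrt{2t\log k})\Big\}.$$
In particular $H_0=g_N$.

Since $\varepsilon\sqrt{\log k}\le1$, for $\frac12\le t<t'$ we have
$$(g_N(t)-t)-(g_N(t')-t')\ge(\sqrt{2t}-t)-(\sqrt{2t'}-t')>0.\tag{1}$$
Also $g_N(t)\ge\sqrt{2t}$. So there is a unique $\theta_N\ge\frac12$ with $g_N(\theta_N)-\theta_N=\frac12$. This is the time at which the fluid path reaches equilibrium.

**Theorem 2 (second-order process limit).**

(a) For every initial state and every $K_N\to\infty$, however slowly,
$$M(t)=\max\{f(t)+\sigma\varepsilon B^\circ(t),\ H_{K_N}(t)-t+\sigma\varepsilon B(t)\}+o_P(\varepsilon),$$
uniformly on compact sets.

(b) Suppose that $\theta_N$ converges in probability to a finite constant $\theta$, and that
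$$(g_N(t)-x_1)/\varepsilon\to\infty\quad\text{in probability, for every }t>0.\tag{C}$$
Then
$$Z_N:=\frac{M-q_N}{\sigma\varepsilon}\ \Rightarrow\ Z,\qquad Z(t)=B(t)-\mathbf 1\{t\ge\theta\}\,B(t-\tfrac12).$$
The convergence holds in Skorokhod's $M_1$ topology on $D[0,T]$ for every $T>\theta$. It is uniform on compact sets avoiding $\theta$, and on all compact sets if $\theta=\frac12$.

(c) Conversely, if $Z_N(t)\Rightarrow B(t)$ for each $t<\frac12$, then (C) holds.

When $\theta>\frac12$, the limit jumps at $\theta$. For the model of [1] started empty, in the original units and with the fluid limit $q$ of [1], part (b) reads
$$\frac{\max_iQ_i(\lfloor tN^3\log N\rfloor)-q(t)N\log N}{N\sqrt{\log N}}\ \Rightarrow\ \sqrt\alpha\,\Big[B(t)-B\Big(\big(t-\tfrac{\alpha}{2\beta^2}\big)^+\Big)\Big].$$

**Proposition 3 (the initial states of [1]).** Under (I), $g_N\to g$ locally uniformly in probability, and $\theta_N$ converges in probability to a constant. If $a>0$ or $x_0=0$, then (C) holds. In that case, on compact subsets of $(0,\infty)$, $g_N$ differs by $O_P(1/L)$ from the deterministic function
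$$\bar g_N(t)=\sup_{1\le y\le N}\{\chi(y/N)+\varepsilon\sqrt{2t\log y}\},$$
where $\chi(p)$ is the upper $p$-quantile of $\lfloor c_NU\rfloor/(rL)$.

Thus Theorem 1 contains the theorem of [1].

The last result uses the following independent objects.

- $\zeta$ is standard normal.
- $\Gamma=\max_y\{V(y)-y^2/2\}$, where $V$ is two-sided Brownian motion, and $\tau$ is the a.s. unique maximiser. The mean is $\kappa=\mathbb E\Gamma=0.99619\ldots$ [5].
- $R$ is a two-sided three-dimensional Bessel process with $R(0)=0$.
- $\eta(u)=\max_k\{\Pi_k/2+\widetilde W_k(u)-|u|\}$ is a Brown–Resnick process. Here $(\Pi_k)$ is a Poisson process of intensity $e^{-x}dx$, and the $\widetilde W_k$ are independent two-sided Brownian motions.

Put $\Xi=\max_{u\in\mathbb R}\{\eta(u)-\sigma_\infty R(u)\}$.

**Theorem 4 (expansion).** Let $Q^*$ be the longest queue, either in steady state or at slot $\lfloor nt\rfloor$. In the second case assume that $\theta_N\to\theta$ in probability and that $t>\theta$ is fixed.

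(a) On a suitable probability space,
$$\frac{Q^*}{r}=\frac L2+\sigma\sqrt{\frac L2}\,\zeta_N+(\sigma^4L)^{1/3}\Gamma_N-\frac14\log(4\pi L)+\frac{\sigma^2\tau_N^3}{2}+\Xi_N .$$
Here $\zeta_N\overset d=\zeta$ and $(\Gamma_N,\tau_N)\overset d=(\Gamma,\tau)$ are explicit functions of $B$. The variable $\Xi$ is a.s. finite, and
$$(\zeta_N,\Gamma_N,\tau_N,\Xi_N)\Rightarrow(\zeta,\Gamma,\tau,\Xi).$$

(b) In steady state, or for an empty start,
$$\mathbb EQ^*/r=L/2+\kappa(\sigma^4L)^{1/3}+O(\log L).$$
Moreover, with $\Phi$ and $\phi$ the standard normal distribution function and density, uniformly in $x$,
$$\mathbb P\Big(\frac{Q^*/r-L/2}{\sigma\sqrt{L/2}}\le x\Big)=\Phi(x)-\sqrt2\,\kappa\,\sigma^{1/3}L^{-1/6}\phi(x)+O(L^{-1/3}\log L).$$

In the model of [1], part (a) resolves the longest queue on the scale of $N$ jobs, whereas the fluid limit has error $o(N\log N)$. Part (b) gives
$$\mathbb EQ^*=\frac{\alpha N}{\beta}\Big(\tfrac12\log N+\kappa(\log N)^{1/3}+O(\log\log N)\Big).$$

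## 3. Two tools

Write $W[u,t]=W(t)-W(u)$ and $\bar\Phi=1-\Phi$. Positive constants $c,C$ may change from line to line. Let $X_i(t)=(rL)^{-1}\sum_{j\le nt}(A_j-S_{ij})$.

**Lemma 5 (coupling).** On an extended probability space there are independent standard Brownian motions $B,W_1,W_2,\dots$, independent of the initial state, such that
$$\delta_N:=\max_{i\le N}\sup_{t\le N}|X_i(t)-\varepsilon W_i(t)-\sigma\varepsilon B(t)+t|$$
satisfies $\|\delta_N\|_p=o(1/L)$ for every $p<\infty$.

*Proof.* We use Sakhanenko's theorem (see [6]). Let $\xi_1,\dots,\xi_m$ be i.i.d. and centred, with variance $w$, and suppose they satisfy the inequality in (A1). Then there is a coupling with a Brownian motion $W$ such that
$$D_1=\max_{k\le m}\Big|\sum_{j\le k}\xi_j-W(wk)\Big|\quad\text{satisfies}\quad\mathbb Ee^{c\lambda D_1}\le1+\lambda\sqrt{mw},$$
where $c$ is absolute.

Apply this independently to the $N+1$ centred sequences, with $m=\lceil nN\rceil$. By (A1) and Lyapunov's inequality, $w\le\lambda^{-2}$. Thus $\mu=v/r\to0$ and $mw\le Cr^2LN$.

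The interpolation error $D_2=\sup_{t\le m}|W(wt)-W(w\lfloor t\rfloor)|$ involves only increments over subintervals of $[0,mw]$ of length at most $\lambda^{-2}$. Hence $\mathbb Ee^{D_2}\le C(1+mw)$.

Summing these exponential moments over the $N+1$ sequences shows that the largest error has $p$-norm $O(\log(Nr))=o(r)$. Rounding the drift costs at most $\mu$. Divide by $rL$ and rescale the Brownian motions, using $nv=r^2L$. ∎

Lindley's formula now gives
$$\sup_{t\le N}|M(t)-\max\{F(t),G(t)\}|\le2\delta_N,\tag{2}$$
where
$$F(t)=\max_{0\le s\le t}\Big\{\varepsilon\max_{i\le N}W_i[t-s,t]+\sigma\varepsilon B[t-s,t]-s\Big\},$$
$$G(t)=H(t)+\sigma\varepsilon B(t)-t,\qquad H(t)=\max_{k\le N}(x_k+\varepsilon W_k(t)).$$

The next lemma says that the maximum over servers is nearly deterministic, simultaneously on all time windows. Put
$$\Delta_k(T)=\sup_{0\le u\le t\le T}\Big|\max_{i\le k}W_i[u,t]-\sqrt{2(t-u)\log k}\Big|,\qquad \Delta_K^*(T)=\sup_{k>K}\Delta_k(T).$$
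By scaling, $(\Delta_k(T))_k\overset d=\sqrt T(\Delta_k(1))_k$.

**Lemma 6.** For $k\ge16$ and $z\ge0$,
$$\mathbb P\Big(\Delta_k(1)>C\,\frac{\log\log k+z}{\sqrt{\log k}}\Big)\le e^{-z}.$$
Moreover, almost surely $\Delta_0^*(T)<\infty$ and $\Delta_K^*(T)\to0$ as $K\to\infty$.

*Proof.* Let $\ell=\log k$, and let $\gamma$ be the maximum of $k$ independent standard normals. We claim that for $w\ge0$,
$$\mathbb P(|\gamma-\sqrt{2\ell}|>w)\le C\sqrt\ell\,e^{-w\sqrt\ell/3}.\tag{3}$$
The upper tail is at most $ke^{-(\sqrt{2\ell}+w)^2/2}\le e^{-w\sqrt{2\ell}}$. For the lower tail with $w\le\sqrt{2\ell}$, put $y=\sqrt{2\ell}-w$. Then
$$\mathbb P(\gamma<y)\le\frac1{k\bar\Phi(y)}\le C\sqrt\ell\,e^{y^2/2-\ell}\le C\sqrt\ell\,e^{-w\sqrt{\ell/2}}.$$
For $\sqrt{2\ell}<w\le2\sqrt{2\ell}$, apply this bound with $w/2$. For larger $w$, the lower tail is at most $\bar\Phi(w/2)\le e^{-w^2/8}$. This proves (3).

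Take a grid of mesh $1/m$, with $m=\lceil\ell^2\rceil$. By (3) and a union bound, all windows with endpoints on the grid have deviation at most $C(\log\ell+z)/\sqrt\ell$, except with probability $e^{-z}/2$.

Rounding both endpoints down to the grid changes $\sqrt{2(t-u)\ell}$ by at most $\sqrt{2/\ell}$. It changes every $W_i[u,t]$ by at most $2y$, except with probability $2kme^{-my^2/2}$. For $y=C(1+z)/\sqrt\ell$ this probability is at most $e^{-z}/2$. The tail bound follows.

Borel–Cantelli with $z=2\log j$ gives $\Delta_{2^j}(1)\to0$ a.s. For $2^j\le k\le2^{j+1}$, monotonicity of the maximum in $k$ gives
$$\Delta_k(1)\le\max\{\Delta_{2^j}(1),\Delta_{2^{j+1}}(1)\}+C/\sqrt j .$$
This proves the last assertion. ∎

Because the $x_k$ decrease, we have the exact identity
$$H(t)=\max_{k\le N}\Big\{x_k+\varepsilon\max_{i\le k}W_i(t)\Big\}.$$
The same identity holds for the first $K$ servers alone. Therefore, for every initial state and every $K\ge0$,
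$$\sup_{t\le T}|H(t)-H_K(t)|\le\varepsilon\Delta_K^*(T).\tag{4}$$

## 4. Proof of Theorem 1

(a) Write $T=T_N$, which is eventually at most $N$. Set
$$D=\sup_{0\le s\le t\le T}\frac{|\max_{i\le N}W_i[t-s,t]-\sqrt{2sL}|+\sigma|B[t-s,t]|}{1+s}.$$
Given $s$, choose $j\ge0$ with $s\le2^j\le2(1+s)$. Then $[t-s,t]\subset[m2^j,(m+2)2^j]$ for some integer $0\le m\le T$.

Fix $y>0$ and put $z=\log(T+1)+j+y$. By Lemma 6 and the Gaussian tail bound, on this interval the numerator is at most
$$C2^{j/2}\big((\log L+z)/\sqrt L+\sqrt z\big),$$
except with probability $Ce^{-z}$. These probabilities sum over $j$ and $m$ to at most $Ce^{-y}$. Hence $D=O_P(\sqrt{\log T})$, and whp $\varepsilon D\le\frac14$.

On that event, the term indexed by $s$ in $F(t)$ is at most $\sqrt{2s}-s+(1+s)/4$. This is negative for $s\ge5$, while the term $s=0$ is zero. So $|F-f|\le6\varepsilon D$ on $[0,T]$.

Both $G(t)$ and $g_N(t)-t$ are then at most $x_1+\sqrt{2t}-t+(1+t)/4$. On $\{x_1\le y\}$ they are therefore negative beyond a constant time $T_y$, and do not affect the maxima there. On $[0,T_y]$ they differ by $O_P(\varepsilon)$, by (4) with $K=0$. Now (2) and the tightness of $x_1$ give (a).

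(b) Put $T=T_N\wedge N$, and let $J$ be the integer in $[T/2,T]$ maximising $B[J-\frac12,J]$. This maximum is $(1+o_P(1))\sqrt{\log T}$. Since $J$ is independent of the $W_i$, (3) gives $\varepsilon\max_iW_i[J-\frac12,J]=1+o_P(\varepsilon)$. Taking $s=\frac12$ in $F(J)$,
$$F(J)\ge\tfrac12+(\sigma+o_P(1))\,\varepsilon\sqrt{\log T}.$$
On the other hand, $q_N(J)=\frac12$ whp, because $g_N(t)\le x_1+\sqrt{2t}$. Apply (2). ∎

## 5. Proof of Theorem 2

(a) Let $\Psi(t)=\max_{0\le s\le t}\{\sqrt{2s}-s+\sigma\varepsilon B[t-s,t]\}$. By Lemma 6,
$$\sup_{t\le T}|F(t)-\Psi(t)|\le\varepsilon\Delta_N(T)=O_P(L^{-1}\log L).$$
Strong concavity gives
$$f(t)-(\sqrt{2s}-s)\ge c_T(s-t\wedge\tfrac12)^2\qquad(0\le s\le t\le T).$$
So every maximiser in $\Psi(t)$ is within $O_P(\sqrt\varepsilon)$ of $t\wedge\frac12$, uniformly in $t\le T$. By uniform continuity of $B$,
$$F=f+\sigma\varepsilon B^\circ+o_P(\varepsilon)\quad\text{uniformly on }[0,T].\tag{5}$$
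Combine (2), (4), (5) and $\Delta^*_K(T)\to0$.

(b) Fix $K$ and $t_0>0$. On $[t_0,T]$, the terms with $k\le K$ in both $H_K$ and $g_N$ are at most $x_1+O_P(\varepsilon)$. By (C), these terms are whp below $g_N(t_0)\le g_N(t)$. Hence whp $H_K=g_N$ on $[t_0,T]$, and (4) gives
$$\sup_{t\le T}|H-g_N|/\varepsilon\le\Delta_K^*(T)+\Delta_0^*(t_0).$$
Letting $K\to\infty$ and $t_0\downarrow0$, we get $H=g_N+o_P(\varepsilon)$ uniformly.

Put $d_N(t)=(g_N(t)-t-f(t))/(\sigma\varepsilon)$. By (2) and (5), uniformly on $[0,T]$,
$$Z_N=\widetilde Z_N+o_P(1),\qquad \widetilde Z_N=\max\{B^\circ-d_N^+,\ B-d_N^-\}.$$
For real $y,y'$, the function $d\mapsto\max\{y'-d^+,y-d^-\}$ is monotone. It equals $y$ for $d\ge|y-y'|$, and $y'$ for $d\le-|y-y'|$.

On $[0,\frac12]$ we have $B^\circ=B$, so $\widetilde Z_N=B$ there. Fix $\delta>0$. By (1), $d_N$ is decreasing on $[\frac12,\infty)$. Also by (1), it tends in probability to $+\infty$ uniformly on $[\frac12,\theta-\delta]$, and to $-\infty$ uniformly on $[\theta+\delta,T]$. So whp $\widetilde Z_N=Z$ outside the window $(\theta-\delta,\theta+\delta)$.

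If $\theta=\frac12$, then inside the window $|\widetilde Z_N-Z|\le\sup_{s\le\delta}|B(s)|$. This tends to zero with $\delta$.

If $\theta>\frac12$, take $\delta<\theta-\frac12$. Inside the window, replace $B$ and $B^\circ$ by their values at $\theta$. This changes $\widetilde Z_N$ and $Z$ by at most the oscillation of $B$ and $B^\circ$ there. After the replacement, both paths whp pass monotonically from $B(\theta)$ to $B^\circ(\theta)$. Their completed graphs can then be parametrised with equal heights and with times differing by at most $2\delta$. Letting $\delta\downarrow0$ gives convergence in $M_1$.

(c) Let $0<t<\frac12$. Since $H(t)\ge\sqrt{2t}-\varepsilon\Delta_N(t)$, (5) gives $G(t)\ge F(t)-o_P(\varepsilon)$. Also $q_N(t)=g_N(t)-t$. Hence
$$Z_N(t)=B(t)+Y_N/\sigma+o_P(1),\qquad Y_N=(H(t)-g_N(t))/\varepsilon .$$
The variable $Y_N$ is independent of $B$. If $Z_N(t)\Rightarrow B(t)$, characteristic functions show that $Y_N\to0$ in probability. But
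$$Y_N\ge W_1(t)-(g_N(t)-x_1)/\varepsilon,$$
and the two terms on the right are independent. This forces (C) at $t$. Since $g_N$ is nondecreasing, (C) follows for all $t>0$. ∎

## 6. Proof of Proposition 3

Represent $x_k=\chi(p_k)$, where $p_1<\dots<p_N$ are uniform order statistics. The events $\{p_1\le1/N\}$ and $\{p_1\ge1/N\}$ both have probability bounded away from zero. So $x_1\to x_0$ forces $\chi(1/N)\to x_0$.

Let $y_\gamma$ be the upper $N^{-\gamma}$-quantile of $U$. In the unbounded case, (I) gives $-L^{-1}\log\mathbb P(U>wy_1)\to w^a$. By monotonicity, $y_\gamma/y_1\to\gamma^{1/a}$ for $0<\gamma<1$. In the bounded case this ratio tends to $1$, the case $U\equiv0$ being trivial. Thus $\chi(N^{-\gamma})\to x_0\gamma^{1/a}$.

For each $c>0$, binomial Chernoff bounds show that whp
$$k/2\le Np_k\le2k\quad\text{for all }k\ge N^c.\tag{6}$$
Hence $x_{\lceil N^{u^2}\rceil}\to x_0(1-u^2)^{1/a}$ in probability for $0<u<1$. For $u=0$ this holds by assumption.

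Since the $x_k$ decrease, the grid $u_j=j/m$ gives
$$0\le g_N(t)-\max_{0\le j<m}\big\{x_{\lceil N^{u_j^2}\rceil}+u_j\sqrt{2t}\big\}\le\sqrt{2t}/m.$$
The analogous bound holds for $g$, so $g_N\to g$ locally uniformly. By (1), $\theta_N$ converges as well. If $a>0$ or $x_0=0$, taking $u$ small shows that $g(t)>x_0$ for $t>0$. This gives (C).

In that case fix $0<t_0<T$, and choose $c$ with $x_0+\sqrt{2Tc}<g(t_0)$. For $t\in[t_0,T]$, all terms of $g_N$ and $\bar g_N$ with index at most $4N^c$ are whp below $g_N(t)$. For larger indices, (6) gives
$$x_k\le\chi(k/(2N)),\qquad \chi(y/N)\le x_{\lfloor y/2\rfloor}.$$
Halving such an index changes the square-root term by $O(1/L)$. Hence $|g_N-\bar g_N|=O_P(1/L)$ on $[t_0,T]$. ∎

## 7. Proof of Theorem 4

Brownian motion minus a parabola appears at a smooth interior maximum, as in the work of Daniels and of Barbour (see [5]). The Bessel process appears on zooming in at a Brownian maximum, as in [7]. We first prove the form of the latter fact that we need.

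**Lemma 7.** Let $Y(y)=V(y)-y^2/2$ and $R_m(u)=\sqrt m\,(\Gamma-Y(\tau+u/m))$. As $m\to\infty$, $(\Gamma,\tau,R_m)\Rightarrow(\Gamma,\tau,R)$ locally uniformly, with $R$ independent of $(\Gamma,\tau)$. Also
$$\lim_{K\to\infty}\sup_m\mathbb P\big(R_m(u)<|u|^{1/4}\text{ for some }K\le|u|\le m\big)=0.\tag{7}$$

*Proof.* We use two classical facts.

- Given the location of the maximum of Brownian motion on an interval, the two pieces seen from the maximum are independent meanders [8].
- The law of a meander is absolutely continuous with respect to that of the three-dimensional Bessel process [9].

By Cameron–Martin, the law of $Y-Y(-j)$ on $[-j,j]$ is equivalent to Wiener measure. Work on $\{|\tau|<j-1\}$ and let $j\to\infty$. It follows that the law of $R_1$ on $[-1,1]$ is absolutely continuous with respect to that of $R$.

The event in (7) depends only on $R_1|_{[-1,1]}$. By scale invariance, its probability under the law of $R$ is at most
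$$\mathbb P(R(u)<|u|^{1/4}\text{ for some }|u|\ge K).$$
This tends to zero, because $R(u)/|u|^{1/4}\to\infty$ a.s. by the Dvoretzky–Erdős test. Absolute continuity gives (7).

Let $\varphi$ be bounded and measurable. By absolute continuity there is an integrable function $D$ of $R|_{[-1,1]}$, with $\mathbb ED=\mathbb E\varphi(\Gamma,\tau)$, such that
$$\mathbb E[\varphi(\Gamma,\tau)\psi(R_m)]=\mathbb E\big[D\,\psi(\sqrt mR(\cdot/m))\big]$$
for every bounded functional $\psi$ of the path on $[-K,K]$, $K\le m$. On the right, replace $D$ by its conditional expectation given $R|_{[-K/m,K/m]}$. This converges in mean to $\mathbb ED$, by reverse martingale convergence and Blumenthal's zero-one law. By scale invariance, the right side tends to $\mathbb E\varphi(\Gamma,\tau)\,\mathbb E\psi(R)$. ∎

### Step 1: reduction to $F(t)$

For $t>\theta$, (1), (4) and (5) show that $G(t)<F(t)$ whp. So (2) gives $Q^*/r=LF(t)+o_P(1)$. For an empty start, $G\le F$ always, so the error is $o(1)$ in every $p$-norm.

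For the steady state, extend the input to negative slots. At slot $\lfloor nt\rfloor$, the stationary length of queue $i$ is the supremum of all backward partial sums of $A_j-S_{ij}$. The system started empty uses only the sums with at most $nt$ terms.

By (A1) and Taylor's formula, $\mathbb Ee^{y\xi}\le\exp(y^2\mathbb E\xi^2)$ for $|y|\le\lambda$. Take $y=c_0/r$ with $c_0=1/(2+2\sigma^2)$. Then $\mathbb Ee^{y(A-S)}\le e^{-y\mu/2}$. The maximal inequality for supermartingales and a union bound over $i$ give
$$\mathbb P\big(Q^*/(rL)-M(t)>x\big)\le N^{1-c_0t/2-c_0x}\qquad(x\ge0),$$
where $Q^*$ is stationary and $M$ starts empty. For a large fixed $t$, we again get $Q^*/r=LF(t)+o(1)$ in every $p$-norm.

It remains to analyse $LF(t)$ for fixed $t>\frac12$.

### Step 2: an exact identity

Extend the Brownian motions to negative times. Put $\hat B(s)=B[t-s,t]$ and $\hat W_i(s)=W_i[t-s,t]$. Set
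$$h=(\sigma^2/L)^{1/3},\qquad m=Lh,\qquad \Lambda=Lh^2=\sigma\sqrt m=(\sigma^4L)^{1/3},$$
$$\zeta_N=\sqrt2\,\hat B(\tfrac12),\qquad V(y)=h^{-1/2}\big(\hat B(\tfrac12+hy)-\hat B(\tfrac12)\big).$$
The process $V$ is a two-sided Brownian motion. Define $Y$, $\Gamma_N$, $\tau_N$ and $R_m$ from it. Substituting $s=\frac12+hy$ in $F(t)$ gives
$$LF(t)=\frac L2+\sigma\sqrt{\frac L2}\,\zeta_N+\max_{y\in I}\{\Lambda Y(y)+\rho(y)+e(y)\},\tag{8}$$
where $I=\{y:0\le s\le t\}$ and
$$\rho(y)=L\big(\sqrt{1+2hy}-1-hy+\tfrac12h^2y^2\big),\qquad e(y)=\sqrt L\big(\max_{i\le N}\hat W_i(s)-\sqrt{2sL}\big).$$

By Lemma 6, $\|\sup_I|e|\|_p=O(\log L)$. By Taylor's formula, $|\rho(y)|\le C|y|^3$ on $I$, and $\rho(y)-\sigma^2y^3/2\to0$ locally uniformly. With $c_1=2/(1+\sqrt{2t})^2<\frac12$, we also have on $I$
$$\Lambda Y(y)+\rho(y)=\Lambda\Big(V(y)-\frac{2y^2}{(1+\sqrt{2s})^2}\Big)\le\Lambda(V(y)-c_1y^2).\tag{9}$$

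### Step 3: proof of (b)

Let $\Theta=\sup\{|y|:V(y)\ge c_1y^2\}$. The exponential martingale gives $\mathbb P(\Theta>x)\le2e^{-c_1^2x^3/2}$. In particular, $\Theta$ and $\Gamma_N$ have all moments.

Comparing with $y=0$ and using (9), we see that $\tau_N$ and every maximiser of $\Lambda Y+\rho$ on $I$ lie in $[-\Theta,\Theta]$. Hence
$$\big|\max_I(\Lambda Y+\rho)-\Lambda\Gamma_N\big|\le C\Theta^3+\Lambda\Gamma_N\mathbf 1\{\tau_N\notin I\}.$$
Since $\tau_N\notin I$ forces $\Theta\ge c/h$, the right side is bounded in every $p$-norm. Therefore
$$\big\|Q^*/r-L/2-\sigma\sqrt{L/2}\,\zeta_N-\Lambda\Gamma_N\big\|_p=O(\log L).\tag{10}$$
Taking expectations gives the formula for the mean.

Next put $\omega=\log L$ and
$$\zeta'=\sqrt2\,\hat B(\tfrac12-h\omega),\qquad J=\sqrt{2h}\,\Big(\max_{y\ge-\omega}Y(y)-V(-\omega)\Big).$$
The variable $\zeta'$ is normal with variance $1-2h\omega$. It is independent of $V|_{[-\omega,\infty)}$, and hence of $J$.

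The probability $\mathbb P(\Theta>\omega)$ decays faster than any power of $L$. So $\mathbb EJ=\kappa\sqrt{2h}+O(h)$ and $\mathbb EJ^2=O(h\omega)$. By (10), the standardised variable in (b) equals $\zeta'+J$ plus a remainder whose $3$-norm is $O(\varepsilon\log L)$. This remainder exceeds $h$ in absolute value with probability $O(h)$.

Conditioning on $J$, the distribution function in (b) is therefore, uniformly in $x$,
$$\mathbb E\,\Phi(x-J)+O(h\omega)=\Phi(x)-\kappa\sqrt{2h}\,\phi(x)+O(h\omega).$$
This proves (b).

### Step 4: localisation

Let $y_N$ be a maximiser in (8). Comparing with $y=0$ and using (9) gives $V(y_N)-c_1y_N^2\ge-1$ whp. So $y_N$ is tight.

Comparing with $y=\tau_N$ now gives $\Lambda(\Gamma_N-Y(y_N))=O_P(\log L)$. The law of $Y$ does not depend on $N$, and its maximiser is unique. Hence $y_N-\tau_N\to0$ in probability. Choose deterministic $w_N\to0$ with $mw_N\to\infty$ and $|y_N-\tau_N|\le w_N$ whp.

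Put
$$b=\sqrt{2L}-\frac{\log(4\pi L)}{2\sqrt{2L}},\qquad \mathcal E(s)=\sqrt L\big(\max_{i\le N}\hat W_i(s)-b\sqrt s\big).$$
Then $e(y)=\mathcal E(s)-\frac14\sqrt{2s}\,\log(4\pi L)$. Uniformly for $|y-\tau_N|\le w_N$,
$$\rho(y)+e(y)=\tfrac12\sigma^2\tau_N^3-\tfrac14\log(4\pi L)+\mathcal E(s)+o_P(1).$$
Write $y=\tau_N+u/m$, $s_N=\frac12+h\tau_N$ and $\eta_N(u)=\mathcal E(s_N+u/L)$. Define $\Xi_N$ by the expansion in (a). Then (8) gives
$$\Xi_N=\max_{|u|\le mw_N}\{\eta_N(u)-\sigma R_m(u)\}+o_P(1).\tag{11}$$

### Step 5: the limit of (11)

The Brown–Resnick theorem ([10]; see [11, §6] for the two-sided form) states that, locally uniformly in $w\in\mathbb R$,
$$b\Big(\max_{i\le N}W_i(1+w/b^2)-b\sqrt{1+w/b^2}\Big)\Rightarrow\max_k\{\Pi_k+\widetilde W_k(w)-|w|/2\}.$$
For any deterministic $s_N\to\frac12$ we have $\sqrt{Ls_N}/b\to\frac12$. Brownian scaling then gives $\mathcal E(s_N+\cdot/L)\Rightarrow\eta$.

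Our $s_N$ is a function of $B$ and tends to $\frac12$ in probability, while $\mathcal E$ is independent of $B$. So the conditional law of $\eta_N$ given $B$ converges in probability to the law of $\eta$.

Also $\zeta_N-\zeta'\to0$ in probability. For fixed $K$, the triple $(\Gamma_N,\tau_N,R_m|_{[-K,K]})$ agrees whp with a function of $V|_{[-\omega,\infty)}$, which is independent of $\zeta'$. With Lemma 7, this gives
$$(\zeta_N,(\Gamma_N,\tau_N),R_m,\eta_N)\Rightarrow(\zeta,(\Gamma,\tau),R,\eta),\tag{12}$$
with four independent components.

It remains to restrict (11) to a bounded interval. Let $[s,s+1/L]\subset[\frac14,1]$ and $z\ge6$. The reflection principle gives
$$\mathbb P\Big(\sup_{[s,s+1/L]}\mathcal E>z\Big)\le2N\bar\Phi\Big(\frac{b\sqrt s+z/\sqrt L}{\sqrt{s+1/L}}\Big)\le2N\bar\Phi\Big(b+\frac{z-6}{\sqrt L}\Big)\le Ce^{-z}.\tag{13}$$
Here we used $\sqrt L\le b\le\sqrt{2L}$, $N\bar\Phi(b)\to1$ and $\bar\Phi(b+x)\le e^{-bx}\bar\Phi(b)$ for $x\ge0$.

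Whp all the times $s_N+u/L$ in (11) lie in $[\frac13,\frac23]$. Condition on $B$ and sum (13) over unit intervals of $u$. For large integers $K$,
$$\mathbb P\big(\eta_N(u)>\tfrac\sigma2|u|^{1/4}\text{ for some }K\le|u|\le mw_N\big)\le C\sum_{j\ge K}e^{-\sigma j^{1/4}/2}+o(1).$$
Combine this with (7). With probability tending to one as $N\to\infty$ and then $K\to\infty$, every term of (11) with $|u|\ge K$ is at most $-\sigma K^{1/4}/2$. The term at $u=0$ is $\eta_N(0)$, which is tight. So, in the same iterated limit, the maximum is attained in $[-K,K]$ with probability tending to one.

The bound (13) passes to $\eta$, so the same argument applies to $\eta-\sigma_\infty R$. In particular, $\Xi$ is a.s. finite. Apply the continuous mapping theorem to (12) on $[-K,K]$, and let $K\to\infty$. This proves (a). ∎
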